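\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\medskip}
\date{}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\Large\bf The connection with torsion on a Spin(7) manifold\\[1mm]
from a single Clifford identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Ivanov's theorem on the connection with totally
skew-symmetric torsion of a $Spin(7)$ manifold. Existence, uniqueness, the
formula for the torsion and the formulas for the scalar curvatures are all
derived from one elementary identity for the Clifford action of 3-forms. The
proof needs no decomposition into irreducible representations and no Bianchi
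identity with torsion.
\\[6mm]
{\bf Running title:} The $Spin(7)$ connection from a Clifford identity
\\[2mm]
{\bf Subj. Class.:} Special Riemannian manifolds, Spin geometry
\\[2mm]
{\bf MS classification:} 53C25; 53C27; 53C29
\end{abstract}

\section{Introduction}

One of the conditions for supersymmetry in string theory asks for a spinor
which is parallel under a metric connection whose torsion is a 3-form
\cite{Str}. Such a spinor reduces the structure group. For the groups $SU(n)$
and $G_2$, the reduced structure has to satisfy differential equations before
a connection of this kind can exist \cite{Str,FI}. S.~Ivanov found that for
$Spin(7)$ in dimension 8 there is no condition at all, and he computed the
torsion and the scalar curvature.

The purpose of this paper is to give a simple proof of his result
\cite[Theorem 1.1]{Iv}. As in \cite{Iv}, we write $\delta=-*d*$ and use the
tensor norm, $\|T\|^2=\sum_{i,j,k}T(e_i,e_j,e_k)^2$.

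\begin{thm}\label{main}
Let $\Phi$ be the fundamental 4-form of a $Spin(7)$ manifold $(M^8,g)$, and let
$\theta=\frac17*(\delta\Phi\wedge\Phi)$ be its Lee form.

i). Exactly one linear connection $\nabla$ with totally skew-symmetric torsion
satisfies $\nabla g=\nabla\Phi=0$. Its torsion is
\begin{equation}\label{tor}
T=-\delta\Phi-\frac76*(\theta\wedge\Phi).
\end{equation}
The spinor field $\phi$ corresponding to $\Phi$ is $\nabla$-parallel, and
\begin{equation}\label{act}
T\cdot\phi=-\frac76\,\theta\cdot\phi.
\end{equation}

ii). The scalar curvatures of $g$ and of $\nabla$ are, respectively,
\begin{equation}\label{scal}
Scal^g=\frac{49}{18}\|\theta\|^2-\frac1{12}\|T\|^2+\frac72\delta\theta,
\qquad
Scal=\frac{49}{18}\|\theta\|^2-\frac13\|T\|^2+\frac72\delta\theta.
\end{equation}
\end{thm}

In \cite{Iv}, part i) is obtained by solving 56 linear equations and checking a
formula for $\nabla^g\Phi$ on a basis. Friedrich \cite{Fr} explained existence
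and uniqueness by splitting $\Lambda^3$ and
$\mathbb R^8\otimes\mathfrak{spin}(7)^\perp$ into irreducible representations.
Krasnov \cite{Kr} recovers $T$ from $d\Phi$ by inverting an operator on
$\Lambda^3$ with the help of the contraction identities of $\Phi$. The work
closest to ours is that of Mart\'in-Merch\'an \cite{MM}. Like her, we turn
$\nabla\Phi=0$ into an equation for $\phi$ and compute $\delta\Phi$ by
differentiating a spinor bilinear. She then splits $*d\Phi$ along
$\Lambda^3=\Lambda^3_8\oplus\Lambda^3_{48}$ by a calculation in an adapted
frame, and finds the eigenvalues of an equivariant operator on the two summands
by means of test forms.

Part ii) has needed separate arguments. The proof in \cite{Iv} applies the
Schr\"odinger-Lichnerowicz formula to $\phi$, as we shall do. It then removes an
unknown quadratic term using the integrability conditions of \cite{FI} for
$\nabla$-parallel spinors. Later proofs use the Bianchi identity with torsion
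and the contraction identities of $\Phi$ \cite{IP}, invariant theory and test
examples \cite{Fo}, or a divergence formula for $G$-structures \cite{Ni}.

We replace all these calculations by the identity
\begin{equation}\label{intro}
\sum_k|(i_{e_k}A)\cdot\phi|^2=|A\cdot\phi|^2+\frac13\|A\|^2,
\qquad A\in\Lambda^3,\quad|\phi|=1,
\end{equation}
whose proof takes a few lines. It is used three times. First, it shows that the
linear system for $T$, which is square because $\binom83=8\cdot7$, has trivial
kernel. Second, its polarization gives $\delta\Phi$ in terms of $T$, in a form
that is solved for $T$ at once. Third, it gives $|\nabla^g\phi|^2$, which is
the one unknown term in the Schr\"odinger-Lichnerowicz formula. The identity
itself is a combination of two known Clifford formulas (see Section~\ref{s3}).
Our contribution is the observation that the whole theorem follows from it.

\section{General properties of the $Spin(7)$ spinor}\label{s2}

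This section contains standard material. We prove the statements that relate
$\Phi$ to $\phi$, since the signs in Theorem~\ref{main} depend on them.

Let $e_0,\dots,e_7$ be an oriented orthonormal basis of $\mathbb R^8$. Vectors
are identified with 1-forms, and $\la\,,\ra$, $|\cdot|$ refer to the inner
product in which the monomials $e_{i_1\dots i_p}$, $i_1<\dots<i_p$, are
orthonormal. Thus $\|\theta\|=|\theta|$ and $\|T\|^2=6|T|^2$. The fundamental
form of \cite{Iv} is
\begin{equation}\label{Phi}
\begin{split}
\Phi={}&e_{0123}+e_{0145}+e_{0246}+e_{2345}-e_{1346}-e_{1256}-e_{0356}\\
{}+{}&e_{4567}+e_{2367}+e_{1357}+e_{0167}-e_{0257}-e_{0347}-e_{1247}.
\end{split}
\end{equation}
If $\Phi'$ denotes the first line, the second line is $*\Phi'$. Hence
$*\Phi=\Phi$ and $\Phi\wedge\Phi=14\,vol$. The stabilizer of $\Phi$ is the
connected and simply connected group $Spin(7)\subset SO(8)$ \cite{Br}.

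The Clifford algebra of $\mathbb R^8$, with $X\cdot X=-|X|^2$, acts on the space
$S=\mathbb R^{16}$ of real spinors, and vectors are skew-symmetric for the inner
product $(\,,)$ of $S$ \cite{LM}. A monomial acts as the product of its factors.
For a 3-form $A$ we put $A_k=i_{e_k}A$. Then
\begin{equation}\label{cl}
X\cdot A=X\wedge A-i_XA,\qquad \sum_ke_k\cdot A_k=3A.
\end{equation}
Every monomial is an isometry of $S$. Those of degree 2 or 6 are
skew-symmetric, and those of degree 3, 4 or 8 are symmetric involutions. A
monomial of positive even degree anticommutes with each of its factors, so it
has trace zero. The $(\pm1)$-eigenspaces $S_\pm$ of $\omega=e_{01\dots7}$ are
interchanged by vectors and have dimension 8.

The next statement is the classical formula for the square of a chiral spinor
(see \cite{Ha,LS}). We obtain it by the usual construction of an idempotent
from commuting involutions \cite{Lo}.

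\begin{pro}\label{square}
The operator $P=\frac1{16}(1-\Phi+\omega)$ is the orthogonal projection onto the
line spanned by a unit spinor $\phi\in S_+$. For every 4-form $a$,
\begin{equation}\label{bil}
\la a,\Phi\ra=-(a\cdot\phi,\phi).
\end{equation}
\end{pro}
{\bf Proof.} The symmetric involutions $q_1=-e_{0123}$, $q_2=-e_{0145}$,
$q_3=-e_{0246}$ and $\omega$ commute with each other, and
$$q_1q_2=-e_{2345},\qquad q_1q_3=e_{1346},\qquad q_2q_3=e_{1256},\qquad
q_1q_2q_3=e_{0356}.$$
Since $a\cdot\omega=*a$ for 4-forms, we get
$$(1+q_1)(1+q_2)(1+q_3)(1+\omega)=(1-\Phi')(1+\omega)=16P.$$
So $P$ is an orthogonal projection with image in $S_+$. Its rank is
${\rm tr}\,P=1$. Finally,
$(a\cdot\phi,\phi)={\rm tr}(aP)=-\la a,\Phi\ra$, because only the scalar part of
$aP$ contributes to the trace. \QED

This $\phi$, which is unique up to sign, is {\it the spinor corresponding to
$\Phi$}.

\begin{lem}\label{vec}
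For each 3-form $A$ there is a unique vector $V$ with $A\cdot\phi=V\cdot\phi$,
and $A\wedge\Phi=*V$. Moreover, for every vector $X$,
\begin{equation}\label{AX}
(A\cdot\phi,X\cdot\phi)=\la A,i_X\Phi\ra,\qquad (i_X\Phi)\wedge\Phi=7*X.
\end{equation}
\end{lem}
{\bf Proof.} The map $X\mapsto X\cdot\phi$ is an isometry of $\mathbb R^8$ into
$S_-$, hence onto $S_-$. This gives $V$. The 2-form $i_XA$ is skew-symmetric on
$S$, so (\ref{cl}) and (\ref{bil}) yield
$$\la X,V\ra=(A\cdot\phi,X\cdot\phi)=-((X\wedge A)\cdot\phi,\phi)
=\la X\wedge A,\Phi\ra=\la A,i_X\Phi\ra.$$
As $\Phi$ is self-dual, it follows that $X\wedge A\wedge\Phi=X\wedge*V$ for all
$X$, that is, $A\wedge\Phi=*V$. The last formula is the contraction of
$\Phi\wedge\Phi=14\,vol$ with $X$. \QED

Now let $(M,g,\Phi)$ be a $Spin(7)$ manifold, so that $\Phi$ has the form
(\ref{Phi}) in suitable local oriented orthonormal frames. Since $Spin(7)$ is
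simply connected, its inclusion in $SO(8)$ lifts to $Spin(8)$, and this gives
$M$ a spin structure. The lifted group commutes with $P$ and is connected, so it
fixes $\phi$. Therefore $\phi$ defines a global unit section of the bundle
$S_+$. Every metric connection lifts to a metric connection on spinors which
obeys the Leibniz rule for Clifford multiplication \cite{LM}.

\begin{pro}\label{par}
For any metric connection $\nabla$ and any 4-form $a$,
\begin{equation}\label{der}
\la a,\nabla_X\Phi\ra=-2(a\cdot\phi,\nabla_X\phi).
\end{equation}
The conditions $\nabla\Phi=0$ and $\nabla\phi=0$ are equivalent.
\end{pro}
{\bf Proof.} Differentiating (\ref{bil}) gives (\ref{der}), since $a$ is
symmetric on $S$. Thus $\nabla\phi=0$ implies $\nabla\Phi=0$. If $\nabla\Phi=0$,
then $P$ is parallel, and
$\nabla_X\phi=\nabla_X(P\phi)=P\nabla_X\phi=(\nabla_X\phi,\phi)\phi=0$ because
$|\phi|=1$. \QED

\section{A formula for the Clifford action of 3-forms}\label{s3}

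We prove (\ref{intro}) in polarized form.

\begin{lem}\label{key}
For all 3-forms $A,B$ and any unit spinor $\phi$,
\begin{equation}\label{K}
\sum_k(A_k\cdot\phi,B_k\cdot\phi)=(A\cdot\phi,B\cdot\phi)+2\la A,B\ra.
\end{equation}
\end{lem}
{\bf Proof.} By bilinearity we may take $A$ and $B$ to be monomials, and we may
change their signs.

If they share three indices, take $A=B$. Then (\ref{K}) reads $3=1+2$.

If they share exactly one index $j$, write $A=e_j\cdot A_j$ and
$B=e_j\cdot B_j$. Both sides equal $(A_j\cdot\phi,B_j\cdot\phi)$, since $e_j$ is
an isometry.

If they share two indices or none, then $\la A,B\ra=0$. Up to sign, $A\cdot B$
and each non-zero $A_k\cdot B_k$ is a monomial of degree 2 or 6. These are
skew-symmetric, so every term of (\ref{K}) vanishes. \QED

{\bf Remark.} With $\sigma^A=\frac12\sum_kA_k\wedge A_k$, the lemma also follows
by adding the known formulas $A\cdot A=|A|^2-2\sigma^A$ and
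$\sum_kA_k\cdot A_k=2\sigma^A-3|A|^2$ (see \cite{Ag}; the second is used in
\cite{Iv}). It holds in every dimension, with the same proof. In particular,
$A=0$ whenever all the $A_k$ annihilate a non-zero spinor. This consequence is a
theorem of Agricola and Friedrich \cite[Section 4]{AF}, who derived it from an
integral formula on a flat torus.

\section{Proof of Theorem~\ref{main} part i)}

The metric connections with totally skew-symmetric torsion correspond
bijectively to 3-forms $T$. On vectors and on spinors they are given by (see
e.g.\ \cite{FI})
$$\nabla_XY=\nabla^g_XY+\frac12T(X,Y),\qquad
\nabla_X\psi=\nabla^g_X\psi+\frac14(i_XT)\cdot\psi,$$
where $\nabla^g$ is the Levi-Civita connection and $g(T(X,Y),Z)=T(X,Y,Z)$. By
Proposition~\ref{par}, such a connection preserves $\Phi$ if and only if it
preserves $\phi$, that is,
\begin{equation}\label{eq}
\nabla^g_X\phi=-\frac14(i_XT)\cdot\phi\qquad\mbox{for all }X.
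\end{equation}

{\it Existence and uniqueness.} Let $E$ be the orthogonal complement of $\phi$
in $S_+$, a bundle of rank 7. Since $|\phi|=1$, the derivative $\nabla^g\phi$ is
a section of $T^*M\otimes E$. Since 2-forms preserve $S_+$ and are
skew-symmetric, there is a bundle map
$$L:\Lambda^3T^*M\longrightarrow T^*M\otimes E,\qquad
(LA)(X)=(i_XA)\cdot\phi.$$
Lemma~\ref{key} gives $|LA|^2\ge2|A|^2$, so $L$ is injective. Both bundles have
rank 56, so $L$ is an isomorphism. Hence (\ref{eq}) has exactly one solution,
the smooth 3-form $T=-4L^{-1}(\nabla^g\phi)$.

\medskip
{\it The torsion.} Define $V$ by $T\cdot\phi=V\cdot\phi$, as in Lemma~\ref{vec}.
Recall that $\delta=-\sum_ki_{e_k}\nabla^g_{e_k}$. For an arbitrary 3-form $A$
we apply (\ref{der}) to $\nabla^g$, and then use (\ref{eq}), (\ref{cl}) and
(\ref{K}):
\begin{align*}
\la A,\delta\Phi\ra
&=-\sum_k\la e_k\wedge A,\nabla^g_{e_k}\Phi\ra
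 =-\frac12\sum_k(e_k\cdot A\cdot\phi+A_k\cdot\phi,\;T_k\cdot\phi)\\
&=\frac32(A\cdot\phi,T\cdot\phi)-\frac12(A\cdot\phi,T\cdot\phi)-\la A,T\ra
 =(A\cdot\phi,V\cdot\phi)-\la A,T\ra.
\end{align*}
By the first formula in (\ref{AX}), this means that
\begin{equation}\label{dPhi}
\delta\Phi=i_V\Phi-T.
\end{equation}
Take the exterior product with $\Phi$. Lemma~\ref{vec} gives
$\delta\Phi\wedge\Phi=7*V-*V=6*V$. Since $*^2=-1$ on 1-forms, we find
$7\theta=-6V$, so
$$V=-\frac76\theta.$$
This is (\ref{act}). Inserting it in (\ref{dPhi}) gives (\ref{tor}), because
$i_\theta\Phi=i_\theta{*\Phi}=*(\theta\wedge\Phi)$. \QED

\section{The scalar curvature}

Let $D^g=\sum_ke_k\cdot\nabla^g_{e_k}$ be the Riemannian Dirac operator. The
only curvature result we quote is the classical Schr\"odinger-Lichnerowicz
formula \cite{Li,LM},
$$(D^g)^2=(\nabla^g)^*\nabla^g+\frac14Scal^g.$$
For a spinor of constant length we have
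$((\nabla^g)^*\nabla^g\phi,\phi)=|\nabla^g\phi|^2$ at every point. Therefore
\begin{equation}\label{SL}
\frac14Scal^g=((D^g)^2\phi,\phi)-|\nabla^g\phi|^2.
\end{equation}

\subsection{Proof of Theorem~\ref{main} ii)}

From (\ref{eq}), (\ref{cl}) and (\ref{act}) we have
$D^g\phi=-\frac34T\cdot\phi=\frac78\theta\cdot\phi$. Hence
$\frac78\theta(X)=(D^g\phi,X\cdot\phi)$. Take the divergence of this 1-form, in
a frame with $\nabla^ge_k=0$ at the given point:
$$-\frac78\delta\theta=\sum_k(\nabla^g_{e_k}D^g\phi,e_k\cdot\phi)+|D^g\phi|^2
=-((D^g)^2\phi,\phi)+\frac{49}{64}\|\theta\|^2.$$
The other term of (\ref{SL}) is given by (\ref{eq}), Lemma~\ref{key} and
(\ref{act}):
$$16|\nabla^g\phi|^2=|T\cdot\phi|^2+2|T|^2
=\frac{49}{36}\|\theta\|^2+\frac13\|T\|^2.$$
Thus (\ref{SL}) becomes
$$Scal^g=\frac72\delta\theta+\Big(\frac{49}{16}-\frac{49}{144}\Big)\|\theta\|^2
-\frac1{12}\|T\|^2,$$
which is the first formula in (\ref{scal}).

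The second follows from the well-known relation $Scal=Scal^g-\frac14\|T\|^2$
\cite{FI}, whose proof we recall. The curvature of $\nabla=\nabla^g+\frac12T$ is
\begin{align*}
R(X,Y)Z=R^g(X,Y)Z&+\frac12(\nabla^g_XT)(Y,Z)-\frac12(\nabla^g_YT)(X,Z)\\
&+\frac14T(X,T(Y,Z))-\frac14T(Y,T(X,Z)).
\end{align*}
Put $Z=Y$ and take the inner product with $X$. By skew-symmetry, only the last
of the four torsion terms survives, and
$$g(R(X,Y)Y,X)=g(R^g(X,Y)Y,X)-\frac14|T(X,Y)|^2.$$
Summing over $X=e_i$, $Y=e_j$ gives the relation, and the theorem is proved.
\QED

\end{document}
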